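\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\Cob}{\mathit{Cob}^\rho_{\vec\mu}(J^1[0,1];\F)}

\begin{document}

\title{Augmented Legendrian cobordism via row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pan and Rutherford's cobordism classification of Legendrian links in $J^1S^1$ and tangles in $J^1[0,1]$ carrying Morse complex families. Cusps cancel in pairs if the number of sheets is allowed to grow. A tangle without cusps is determined, up to spin, by a chain isomorphism, and the rest is row reduction. No normal rulings are used. The method also settles the ungraded acyclic case, which had been left as a conjecture.
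\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of the cobordism classification of augmented Legendrians in $J^1S^1$, due to Pan and Rutherford \cite{PR}. As in their work, an {\it augmented Legendrian} is a Legendrian with a $\Z/\rho$-valued Maslov potential and a {\it Morse complex family} (MCF) over a field $\F$. An MCF makes the sheets of the front over each generic point into the basis of a complex, and these complexes vary as Morse complexes do in a family of functions. The notion originates with Pushkar, and was developed for links in \cite{Henry} and for surfaces in \cite{RS,PR2,PR}. The name ``augmented'' comes from a correspondence over $\F_2$ with augmentations of Legendrian contact homology \cite[Section 3]{PR}, which plays no role below.

An augmented link in $J^1S^1$ has a {\it fiber cohomology}, whose graded dimension is a finitely supported function $\n:\Z/\rho\to\Z_{\geq0}$. Continuation around the circle gives a {\it monodromy matrix} in $GL(\n,\F)=\prod_m GL(\n(m),\F)$, defined up to conjugacy. If $\Char\F\neq2$ and $\rho$ is even, there is also a {\it spin invariant} $\xi\in\Z/2$.

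\begin{theorem}[Pan--Rutherford]\label{thm:circle}
Suppose that $\Char\F=2$ and $\rho\neq1$, or that $\Char\F\neq2$ and $\rho$ is even. The function $\n$, the conjugacy class of the monodromy matrix and, if $\Char\F\neq2$, the spin invariant form a complete set of cobordism invariants for $\rho$-graded augmented Legendrians in $J^1S^1$. Every combination of values occurs.
\end{theorem}

There is a companion statement over the interval. An augmented tangle is {\it full} if its differential vanishes at both ends. Let $\Cob$ be the set of cobordism classes of full tangles having $n$ sheets of degrees $\vec\mu\in(\Z/\rho)^n$ at each end, with left to right concatenation as product. Here $\n(m)$ is the number of entries of $\vec\mu$ equal to $m$.

\begin{theorem}[Pan--Rutherford]\label{thm:interval}
The monodromy matrix, together with $\xi$ in the first case, gives a group isomorphism from $\Cob$ to
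\begin{itemize}
\item $GL(\n,\F)^{\mathit{op}}\times\Z/2$, if $\Char\F\neq2$ and $\rho$ is even;
\item $GL(\n,\F)^{\mathit{op}}$, if $\Char\F=2$ and $(n,\rho)\neq(0,1)$.
\end{itemize}
\end{theorem}

The only earlier proof that we know is the original one. It lowers the number of sheets to $n$ by a double induction with ten cases, adapted from \cite{PR2}. That induction rests on generalized normal rulings, on Henry's $SR$-form, and on the extension of MCFs over Legendrian isotopies. The resulting braid is then put into a standard form, which is shown to be determined by the invariants.

We let the number of sheets go up instead, and none of these tools is needed. There are three steps.
\begin{enumerate}
\item Lift a left cusp and a right cusp of the same degree above the front, pull them together, and join them. Repeating this makes any loop conjugate to one without cusps, usually with nonzero differential.
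\item Up to spin, a tangle without cusps is determined by its continuation map, a chain isomorphism. The one relation needed beyond the elementary moves follows from the braid relation and the swallowtail.
\item A chain automorphism inducing the identity on cohomology can be row reduced, and each row operation is realized by super-handleslides.
\end{enumerate}

The argument applies to every $\F$ and $\rho$, once $\xi$ is replaced by the parity of the number of crossings and spin basepoints; see Theorems \ref{thm:main} and \ref{thm:S1}. For the exceptional case $(n,\rho)=(0,1)$, Theorem \ref{thm:ungraded} proves the conjecture of \cite[Remark 6.2]{PR} that the ungraded augmented unknots are pairwise non-cobordant. Theorems \ref{thm:circle} and \ref{thm:interval} do not depend on that result.

Several ingredients are borrowed. The moves of Section \ref{sec:MCF}, the monodromy and spin invariants, and the passage from tangles to links are from \cite{PR}. So are the ideas of shortening braids with a $D_4^-$ cobordism and of carrying a spin basepoint between strands with swallowtails and pinches. We prove all of these in the form we use. Moving births and deaths out of the way and then working with matrices is the method of Cerf theory \cite{Cerf,HW}. Step (2) follows Steinberg's way of verifying a presentation by Bruhat normal forms \cite{Steinberg}; a connection with the Bruhat decomposition is already noted in \cite{PR}. Related matrix descriptions of weaves and of Legendrian tangles appear in \cite{CGGS,Haiden}. Beyond the definitions and general position, we quote only two textbook facts, stated in Section \ref{sec:nocusps}.

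Section \ref{sec:MCF} writes MCFs as words and cobordisms as relations, and Section \ref{sec:inv} treats the invariants. Section \ref{sec:constr} contains the three geometric constructions. Theorems \ref{thm:interval} and \ref{thm:circle} are proved in Sections \ref{sec:interval} and \ref{sec:circle}, and Section \ref{sec:ungraded} deals with the ungraded unknots.

\section{Morse complex families and cobordism moves}\label{sec:MCF}

We begin by restating the definitions of \cite[Sections 2 and 3.1]{PR} in a notation suited to calculation. Fix a field $\F$ and an integer $\rho\geq0$. Matrix units are denoted $E_{i,j}$.

\subsection{1-dimensional MCFs as words}

A {\bf complex} is a $\Z/\rho$-graded vector space with an ordered homogeneous basis $S_1,\dots,S_n$ of {\bf sheets} and a differential of degree $1$ of the form $dS_j=\sum_{i<j}a_{i,j}S_i$. The sheets are those of a front, numbered from the top and graded by the Maslov potential. Chain maps have degree $0$ but need not respect bases. In $C\oplus D$ the sheets of $C$ lie above those of $D$. Let $K=K_m$ be the acyclic complex with sheets $v,u$, in this order, where $|u|=m$ and $du=v$.

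Every complex is isomorphic to one of the form
\begin{equation}\label{eq:split}
K_{m_1}\oplus\dots\oplus K_{m_p}\oplus H,\qquad d|_H=0.
\end{equation}
[Choose a homogeneous basis of $\operatorname{im}d$, a homogeneous preimage of each of its elements, and a graded complement to $\operatorname{im}d$ in $\ker d$.]

Along a $1$-dimensional MCF, the complex changes at finitely many points. Each change is one of the following {\bf letters} $X:C\to C'$, and comes with a {\bf continuation map} $f_X$. All coefficients refer to the left to right co-orientation.
\begin{itemize}
\item A {\bf handleslide} $h_{i,j}(c)$, where $i<j$, $|S_i|=|S_j|$ and $c\in\F$. The map is $I+cE_{i,j}$.
\item A {\bf homology basepoint} $\delta_i(c)$, $c\in\F^*$. The map multiplies $S_i$ by $c$.
\item A {\bf spin basepoint} $\tau_i$. The map multiplies $S_i$ by $-1$. If $\Char\F=2$ there are no spin basepoints, and $\tau_i$ denotes the empty word.
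\item A {\bf crossing} $\sigma_k$, allowed when $a_{k,k+1}=0$. The map interchanges $S_k$ and $S_{k+1}$.
\item A {\bf left cusp} $l_k$ of degree $m$, which inserts a direct summand $K_m$ in positions $k,k+1$. The map is the inclusion.
\item A {\bf right cusp} $r_k$ of degree $m$, which is allowed when $C$ is the target of such a left cusp, and deletes the summand. The map is the projection.
\end{itemize}
In the first four cases the new differential is $f_Xdf_X^{-1}$.

A {\bf tangle} $T:C\to C'$ is a composable word, and it is a {\bf loop} if $C=C'$. The word determines the decorated front up to isotopy. We write words {\it in the order of composition of maps}: in $T'T$ the front of $T$ lies to the left of that of $T'$, and $f_{T'T}=f_{T'}f_T$. The empty word is written $1$. Each augmented link in $J^1S^1$ is the closure $\widehat T$ of a loop, and corresponds to a cyclic word. The {\bf mirror image} $\overline T:C'\to C$ is obtained by reversing the word, interchanging $l_k$ with $r_k$, negating handleslide coefficients and inverting basepoint coefficients.

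\subsection{2-dimensional MCFs as relations}

Consider the following {\bf moves} and their mirror images. The $a_{i,j}$ are always those of the source complex, and factors with coefficient $0$ are left out of the products in (M6) and (M7).
\begin{enumerate}
\item[(M1)] {\it Cancellation.} $\overline XX=1$ for each allowed letter $X$. This includes the clasp move $\sigma_k\sigma_k=1$, the unknot move $r_kl_k=1$, and the pinch move $l_kr_k=1$ for cusps of equal degree.
\item[(M2)] {\it Merging.} $h_{i,j}(b)h_{i,j}(c)=h_{i,j}(b+c)$ and $\delta_i(b)\delta_i(c)=\delta_i(bc)$.
\item[(M3)] {\it Exchange.} Two consecutive letters trade places by an isotopy of the front in which basepoints and handleslide endpoints slide along their strands. These points may not touch a cusp, and a handleslide may not pass a crossing of its own two strands. Handleslides are adjusted to keep the product of the matrices fixed. Thus a basepoint on one of its sheets rescales a handleslide, and
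\[
h_{i,j}(b)\,h_{j,k}(c)=h_{i,k}(bc)\,h_{j,k}(c)\,h_{i,j}(b).
\]
(Two homology basepoints on one sheet are exchanged by (M2) instead.)
\item[(M4)] {\it Basepoint at a cusp.} $\delta_k(c)\,l_k=\delta_{k+1}(c^{-1})\,l_k$ and $\tau_kl_k=\tau_{k+1}l_k$.
\item[(M5)] {\it Reidemeister moves II and III.}
\[
\sigma_k\sigma_{k+1}l_k=l_{k+1},\qquad \sigma_k\sigma_{k+1}\sigma_k=\sigma_{k+1}\sigma_k\sigma_{k+1}.
\]
\item[(M6)] {\it Super-handleslide.} For $p<q$ with $|S_p|=|S_q|-1$, and $c\in\F$,
\[
\prod_{i<p}h_{i,q}(a_{i,p}c)\prod_{j>q}h_{p,j}(ca_{q,j})=1.
\]
\item[(M7)] {\it Swallowtails.}
\begin{align*}
r_k\,h_{k+1,k+2}(1)\,\sigma_{k+1}\,h_{k+1,k+2}(-1)\prod_{i<k}h_{i,k}(-a_{i,k})\;l_k&=\tau_k,\\
r_{k+1}\,h_{k,k+1}(-1)\,\sigma_k\,h_{k,k+1}(1)\prod_{j>k}h_{k+2,j+2}(a_{k,j})\;l_{k+1}&=\tau_k.
\end{align*}
We abbreviate either formula as $rWl=\tau_k$.
\end{enumerate}
Note that (M1) and (M2) give $h_{i,j}(0)=\delta_i(1)=1$.

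For $M=S^1$ or $[0,1]$, a {\bf cobordism} is a $\rho$-graded Legendrian surface in $J^1(M\times[0,1])$ with a generic front and a $2$-dimensional MCF. The latter consists of homology, spin and handleslide curves, super-handleslide points, and differentials. The curves, crossing arcs and cusp edges project to a graph in $M\times[0,1]$ that avoids $\partial M\times[0,1]$, and each complementary region carries a complex. Axiom (B1) of \cite[Section 2.3]{PR} says that passing across an edge is a letter. Axioms (B2) and (B3), together with the list of generic front singularities, say that each vertex is modeled on the trace of one of (M2)--(M7).

\begin{lemma}\label{lem:sides}
If one side of one of \emph{(M2)--(M7)} is a tangle with source $C$, so is the other. The two sides of any move have the same target and chain homotopic continuation maps.
\end{lemma}

\begin{proof}
Triangular conjugation preserves the condition $a_{k,k+1}=0$. Each side of the braid relation is allowed exactly when $d$ has no entries among the three sheets. A letter that avoids the sheets of a cusp acts on $K\oplus C$ as $1\oplus f_X$. With these remarks, (M1)--(M5) follow by multiplying matrices. The two maps are equal in these moves, except in the pinch move, where they differ by the projection onto $K$.

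The left side of (M6) has map $1+d\kappa+\kappa d$, where $\kappa=cE_{p,q}$. This commutes with $d$ and is homotopic to $1$.

For (M7), let $C'$ be the target of $\tau_k$, put $e=S_k$, and let $e^*$ be the corresponding coordinate on $C$. For $y\in C$, the two cases give respectively
\begin{alignat*}{3}
f_Wu&=u+e,\quad& f_Wv&=v-de,\quad& f_Wy&=f_{\tau_k}y;\\
f_Wu&=u,& f_Wv&=v,& f_Wy&=f_{\tau_k}y+e^*(y)v+e^*(dy)u.
\end{alignat*}
Both are chain isomorphisms $K\oplus C\to K\oplus C'$, block triangular with diagonal blocks $1$ and $f_{\tau_k}$. So $r$ is allowed and $f_{rWl}=f_{\tau_k}$.
\end{proof}

\begin{proposition}\label{prop:moves}
Two tangles, or two cyclic words, are cobordant if and only if they are related by moves.
\end{proposition}

\begin{proof}
Given a cobordism, isotope the base so that the vertices are positioned as in their models and the $[0,1]$-coordinate is generic on the graph. The slices change by (M1) at a maximum or minimum of an edge, and by one of the other moves at a vertex.

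Conversely, consider the trace of a move. Every edge and every region meets the top or the bottom slice, and only the regions along the two sides meet both. By Lemma \ref{lem:sides}, the complexes of the two slices extend consistently over the regions, and (B1) holds. Now stack these traces. [Homology curves must be co-orientable. If a closed one-sided curve arises, cut it into arcs by applying (M2) and its inverse.]
\end{proof}

From now on, an equation between tangles means that they are cobordant. By (M1), cobordism classes of tangles form a groupoid with $T^{-1}=\overline T$. Write $G(C)$ for the group of loops at $C$. If $H$ has zero differential and sheets of degrees $\vec\mu$, then $\Cob=G(H)^{\mathit{op}}$.

\section{Cobordism invariants}\label{sec:inv}

For a tangle $T$, let $\phi_T$ be the isomorphism induced by $f_T$ on cohomology. For a loop, its matrix is the {\bf monodromy matrix}. If $\Char\F\neq2$, put $\Theta=\Z/2$ and
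\[
\eta(T)=\#(\text{crossings})+\#(\text{spin basepoints})\in\Theta.
\]
If $\Char\F=2$, put $\Theta=0$ and $\eta=0$. (For the parity of crossings in Cerf diagrams, compare \cite{PT}.) Clearly $\phi_{T'T}=\phi_{T'}\phi_T$ and $\eta(T'T)=\eta(T')+\eta(T)$.

If $\Char\F\neq2$ and $\rho$ is even, the {\bf spin invariant} of a link is
\[
\xi=\#(\text{spin basepoints})+\#(\text{right cusps})+\#(\text{components})\in\Z/2,
\]
and that of a full loop with $n$ sheets at each end is $\xi(T)=\xi(\widehat T)+n$.

\begin{proposition}\label{prop:inv}
Each of $\phi$, $\eta$ and $\xi$ is a cobordism invariant.
\end{proposition}

\begin{proof}
For $\phi$ this is Lemma \ref{lem:sides}, and for $\eta$ it is visible in the list of moves. Only three kinds of move change the parity of a term of $\xi$. A swallowtail trades a right cusp for a spin basepoint. The unknot move removes a right cusp and a component. The pinch move removes a right cusp and changes the number of components by one. [As $\rho$ is even, the parity of the degree orients the strands, and the pinch is an oriented band surgery.]
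\end{proof}

\section{Constructions of cobordisms}\label{sec:constr}

This section contains the geometry needed for the classification: removing cusps, moving spin basepoints, and simplifying a double crossing.

\subsection{Removing cusps}

Let $K\oplus T$ denote $T$ with two horizontal strands, carrying $K$, placed above it. A cusp can be raised to the top by (M5), and a cusp at the top can be dragged over any tangle by (M3). In formulas,
\begin{equation}\label{eq:drag}
l_k=w\,l_1\ \text{ for a word $w$ in crossings},\qquad l_1T=(K\oplus T)\,l_1.
\end{equation}

\begin{proposition}\label{prop:cusps}
Every loop is conjugate in the groupoid to a loop without cusps.
\end{proposition}

\begin{proof}
The rank of $d$ on the degree $m$ part goes up by one at a left cusp of degree $m$, goes down by one at a right cusp of degree $m$, and is otherwise constant. A loop with cusps therefore has a left and a right cusp of equal degree. By \eqref{eq:drag} and its mirror image we may take them to be $l_1$ and $r_1$. After a cyclic permutation, which is a conjugation, the loop reads
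\[
T''\,l_1\,T'\,r_1=T''\,(K\oplus T')\,l_1r_1=T''\,(K\oplus T').
\]
The last word has two fewer cusps. Repeat.
\end{proof}

\subsection{Spin basepoints}

A loop $U\in G(0)$ is a closed front. Placing it above horizontal strands gives a loop at any complex, which we also call $U$. Such loops are {\bf central}: $UT=TU$ for every tangle $T$, by (M3).

Put $z_i=\tau_i\delta_i(-1)$, so that $z_i^2=1$. The matrix of $z_i$ is the identity. Hence, by (M2)--(M4), this pair of basepoints slides along its strand and around cusps without changing anything else. Let $Z_m=r_1z_2l_1\in G(0)$, with cusps of degree $m$.

\begin{lemma}\label{lem:spin}
The class $Z=Z_m$ is independent of $m$, and $z_k=Z$ for every sheet of every complex. Moreover $Z^2=1$.
\end{lemma}

\begin{proof}
Let $|S_k|=m$. In the first swallowtail of (M7), the strand $S_k$ runs through the crossing to the lower sheet of the right cusp. Therefore
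\[
\tau_kz_k=r_kWl_k\,z_k=r_k\,z_{k+1}Wl_k=(r_kz_{k+1}l_k)(r_kWl_k)=Z_m\tau_k,
\]
where the last step uses $l_k=wl_1$ and $z_{k+1}w=wz_2$. As $Z_m$ is central, $z_k=Z_m$. Apply this to both sheets of $K_m$. The relation $z_1l_1=z_2l_1$ gives $Z_{m+1}=Z_m$, and $z_2^2l_1=l_1$ gives $Z_m^2=1$.
\end{proof}

Write $T\approx T'$ if $T=T'$ or $T=ZT'$. This equivalence relation respects composition, and $\tau_i\approx\delta_i(-1)$. If $\Char\F=2$ then $Z=1$; otherwise $\eta(Z)=1$.

\subsection{The $D_4^-$ cobordism from the braid relation}

The next lemma replaces the movie in \cite[Section 4.2]{PR}. Next to a cusp, a swallowtail turns a crossing into handleslides and a basepoint. We apply this to three of the six crossings in the braid relation. Call a tangle {\bf triangular} if it consists of handleslides and basepoints.

\begin{lemma}\label{lem:D4}
Any tangle $\sigma_kh_{k,k+1}(c)\sigma_k$ with $c\neq0$ is $\approx$ to a tangle $B'\sigma_kB$ with the same matrix, where $B$ and $B'$ are triangular.
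\end{lemma}

\begin{proof}
Let $g=h_{k,k+1}(-1)\tau_k$. Then $h_{k,k+1}(c)\approx\delta_k(-c)\,g\,\delta_k(c^{-1})$, and basepoints slide through crossings. So it suffices to prove
\begin{equation}\label{eq:D4}
\sigma_k\,g\,\sigma_k=g\,\sigma_k\,g
\end{equation}
at every complex with $|S_k|=|S_{k+1}|$ and $a_{k,k+1}=0$. On the two sheets involved, both sides have matrix $\left(\begin{smallmatrix}1&0\\-1&-1\end{smallmatrix}\right)$.

Conjugate by a cusp $l_k$ of degree $|S_k|$, and rename the positions $k,\dots,k+3$ as $0,1,2,3$. Call a complex {\it split} if $r_0$ is allowed. We must show that $\sigma_2g\sigma_2=g\sigma_2g$ at a split complex, where now $g=h_{2,3}(-1)\tau_2$. Both $g$ and $\sigma_2$ preserve splitness.

The symbols $N,N_i$ will denote products of handleslides with lower endpoint on sheet $0$. These commute with all letters on sheets $1,2,3$. Those three sheets have equal degree, and $d$ has no entries among them. This persists under all the letters just mentioned, so every crossing below is allowed.

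The word $P=h_{1,2}(-1)h_{1,3}(-1)$ commutes with $\sigma_2$ by (M3). Thus $s=P^{-1}\sigma_1P$ satisfies
\begin{equation}\label{eq:braid}
\sigma_2s\sigma_2=s\sigma_2s.
\end{equation}
Sliding $h_{1,3}(-1)$ through the crossing and then past $h_{1,2}(1)$ gives
\begin{align*}
s&=h_{1,3}(1)\,h_{1,2}(1)\,h_{2,3}(-1)\,\sigma_1\,h_{1,2}(-1)\\
&=h_{2,3}(-1)\cdot h_{1,2}(1)\,\sigma_1\,h_{1,2}(-1).
\end{align*}
At a split complex, (M7) and (M1) give $h_{1,2}(1)\sigma_1h_{1,2}(-1)=N\tau_2$, and so $s=Ng$, with $N$ depending on the complex. Consequently
\[
\sigma_2s\sigma_2=N_1\,\sigma_2g\sigma_2,\qquad s\sigma_2s=N_2\,s\sigma_2g=N_2N_3\,g\sigma_2g.
\]
By \eqref{eq:braid}, $\sigma_2g\sigma_2=N_4\,g\sigma_2g$, where $N_4$ runs between split complexes. The chain map $f_{N_4}$ fixes $S_1$, hence also $S_0=dS_1$. So when the commuting factors of $N_4$ are merged, all their coefficients vanish, and $N_4=1$.
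\end{proof}

\section{Cobordism classes in $J^1[0,1]$}\label{sec:interval}

The goal of this section is the following result, which contains Theorem \ref{thm:interval}.

\begin{theorem}\label{thm:main}
Let $H$ be a complex with zero differential, $n$ sheets and graded dimension $\n$. If $(n,\rho)\neq(0,1)$, then
\[
(\phi,\eta):G(H)\to GL(\n,\F)\times\Theta
\]
is an isomorphism. Whenever $\xi$ is defined, it equals $\eta$ on $G(H)$.
\end{theorem}

We first identify tangles without cusps with chain isomorphisms, and then row reduce. The proof of the theorem closes the section.

\subsection{Tangles without cusps}\label{sec:nocusps}

A word in crossings is {\bf reduced} if no two strands cross twice. We use two standard facts.
\begin{itemize}
\item {\it Bruhat decomposition} \cite{Steinberg}. Every invertible matrix over a field is a product $B'QB$, with $Q$ a permutation matrix and $B,B'$ upper triangular.
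\item {\it Matsumoto--Tits theorem} \cite[Section 1.5 and Theorem 3.3.1]{BB}. Any two reduced words for a permutation are related by braid relations and commutations of distant crossings.
\end{itemize}

\begin{lemma}\label{lem:tri}
At any source complex, each invertible upper triangular matrix of degree $0$ is the matrix of a triangular tangle, which is unique up to $\approx$.
\end{lemma}

\begin{proof}
Such a matrix is a product of diagonal and elementary matrices of degree $0$, and the corresponding letters are always allowed. For uniqueness, it is enough to show that a triangular word with matrix $I$ is $\approx1$. Replace each $\tau_i$ by $\delta_i(-1)$, move the basepoints to one end, and merge them. They record the diagonal of the matrix, so they disappear.

Handleslides ending on the bottom sheet commute with one another, and moving any other handleslide past them creates only more of their kind. So we can collect them at one end and merge them. They record the last column of the matrix, so they also disappear. Now use induction on the number of sheets involved.
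\end{proof}

\begin{proposition}\label{prop:iso}
Every chain isomorphism $f:C\to C'$ is the continuation map of a tangle $[f]$ without cusps, which is unique up to $\approx$. In particular, $[f'f]\approx[f'][f]$.
\end{proposition}

\begin{proof}
{\it Existence.} Apply the Bruhat decomposition in each degree. By Lemma \ref{lem:tri}, we may then assume that $fS_i=S'_{\pi(i)}$ for a permutation $\pi$. If $\pi$ is not the identity, choose $k$ with $\pi(k)>\pi(k+1)$. Then $a_{k,k+1}=a'_{\pi(k),\pi(k+1)}=0$, so $\sigma_k$ is allowed at $C$. Perform it, and use induction on the number of inversions.

{\it Uniqueness.} We claim that each tangle without cusps is $\approx$ to a tangle $B'wB$ with the same matrix, where $B,B'$ are triangular and $w$ is reduced. By induction on word length, it suffices to bring $\sigma_kB'w$ to this form. Exchanges never create a handleslide between adjacent sheets. So we can write $B'=B''h$, where $B''$ has no $(k,k+1)$-handleslide, and $h$ is either empty or $h_{k,k+1}(c)$ with $c\neq0$. The word $B''$ slides through $\sigma_k$, and we are left with $\sigma_khw$.

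\smallskip
\noindent{\bf Case 1.} The strands of $w$ ending in positions $k,k+1$ do not cross. Then $h$ slides back through $w$, and $\sigma_kw$ is reduced.

\smallskip
\noindent{\bf Case 2.} They cross. Then the permutation of $w$ has a reduced word $\sigma_kw'$, and $w=\sigma_kw'$ by the Matsumoto--Tits theorem. If $h$ is empty, then $\sigma_khw=w'$. Otherwise Lemma \ref{lem:D4} gives $\sigma_khw\approx B_1\sigma_kB_2w'$, and $\sigma_kB_2w'$ falls under Case 1.

\smallskip
This proves the claim. If $T$ and $T'$ both realize $f$, apply it to $\overline{T'}T$, whose matrix is $I$. The permutation matrix of $w$ is then upper triangular, so $w$ is empty. Lemma \ref{lem:tri} gives $\overline{T'}T\approx1$.
\end{proof}

\subsection{Row reduction}

A {\bf shear} of $K\oplus D$ is an automorphism $1+\beta$, where $\beta$ is a chain map from one of the two summands to the other, extended by zero. Shears induce the identity on cohomology.

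\begin{lemma}\label{lem:shear}
Every shear satisfies $[1+\beta]\approx1$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:iso} we may conjugate by $K\oplus D\cong D\oplus K$, so we can assume that $\beta$ maps the lower summand to the upper one. Since $K$ is contractible, $\beta=d\kappa+\kappa d$ for a map $\kappa$ of degree $-1$ from the lower summand to the upper one. Write $\kappa$ as a sum of terms $\kappa_i$ of the form $cE_{p,q}$, necessarily with $p<q$. Then
\[
1+\beta=\prod_i(1+d\kappa_i+\kappa_id),
\]
and each factor is the map of the left side of an instance of (M6).
\end{proof}

For $\rho=1$ and $b\in\F$, let $U_b=r_1h_{1,2}(b)l_1\in G(0)$ be the unknot with one handleslide. By (M1) and (M2), $U_bU_{b'}=U_{b+b'}$. For $\rho\neq1$ we permit only $b=0$, and put $U_0=1$.

\begin{proposition}\label{prop:kernel}
If a loop $T$ has $\phi_T=1$, then $T\approx U_b$ for some $b$.
\end{proposition}

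\begin{proof}
Since $U_b$ and $Z$ are central, the statement is invariant under conjugation. By Propositions \ref{prop:cusps} and \ref{prop:iso}, it suffices to treat $T=[f]$, where $f$ is an automorphism of a complex $C$ inducing the identity on cohomology. We use induction on $\dim C$. If $d=0$, then $f=1$. Otherwise, by \eqref{eq:split} and Proposition \ref{prop:iso}, we may conjugate so that $C=K\oplus D$. Write $f=(f_{ij})$ and $f^{-1}=(g_{ij})$ as $2\times2$ block matrices.

The chain endomorphisms of $K$ are the maps $c+b\,d$, with $b=0$ unless $\rho=1$. Such a map is invertible exactly when $c\neq0$. Hence, if $f_{11}$ is not invertible, then
\[
f_{11}+g_{12}f_{21}=1+(1-g_{11})f_{11}
\]
is invertible. After multiplying $f$ on the left by the shear $1+g_{12}$ if necessary, we may therefore assume that $f_{11}$ is invertible. Two further shears clear $f_{12}$ and $f_{21}$. By Lemma \ref{lem:shear},
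\[
[f]\approx[c(1+b\,d)\oplus f']\approx\delta_1(c)\delta_2(c)\cdot h_{1,2}(b)\cdot(K\oplus[f']),
\]
where $f'$ induces the identity on $H^*(D)$ and the handleslide is omitted if $b=0$. These three factors are loops at $K\oplus D$. The first is $1$ by (M4). The second is $l_1U_br_1=U_b$. The third is $l_1[f']r_1$ by \eqref{eq:drag}, which is $\approx U_{b'}$ by induction. So $[f]\approx U_{b+b'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $(\phi,\eta)$ is a well-defined homomorphism by Section \ref{sec:inv}. The loops $[f]$ and $Z[f]$, for $f\in GL(\n,\F)$, show that it is onto.

Next we check that $U_b\approx1$ at $H$. Only $\rho=1$ needs attention, and then $H$ has a sheet $e$. Define chain maps $\alpha:K\to H$ and $\beta:H\to K$ by $\alpha u=e$ and $\beta e=bv$, sending all other sheets to $0$. On $K\oplus H$ we have $\alpha^2=\beta^2=\alpha\beta=0$, so
\[
(1+\beta)(1+\alpha)(1-\beta)(1-\alpha)=1+\beta\alpha=I+bE_{1,2}.
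\]
By Lemma \ref{lem:shear}, $h_{1,2}(b)\approx1$ at $K\oplus H$, and so $U_b\approx1$ at $H$. Proposition \ref{prop:kernel} now shows that the kernel of $\phi$ is $\{1,Z\}$, on which $\eta$ is injective.

It follows that every class is represented by some $[f]$ or $Z[f]$, so it is enough to compare $\xi$ and $\eta$ on these. A permutation of $n$ objects with $c$ cycles has parity $n+c$. Thus for a loop without cusps, $n$ plus the number of components of the closure is congruent to the number of crossings, and $\xi=\eta$. Adding $Z$ changes $\xi$ by $3$ and $\eta$ by $1$.
\end{proof}

\section{Cobordism classes in $J^1S^1$}\label{sec:circle}

We now pass to closures. For a link with fiber cohomology of graded dimension $\n$, put $n=\sum_m\n(m)$. The following statement contains Theorem \ref{thm:circle}.

\begin{theorem}\label{thm:S1}
The function $\n$ is a cobordism invariant of augmented links in $J^1S^1$. If $(n,\rho)\neq(0,1)$, the monodromy matrix and $\eta$ give a bijection from the cobordism classes with given $\n$ to
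\[
\{\text{conjugacy classes of }GL(\n,\F)\}\times\Theta.
\]
Whenever $\xi$ is defined, $\xi=\eta+n$.
\end{theorem}

\begin{proof}
Cutting a cyclic word at two different places gives conjugate loops. Conversely, conjugate loops have cobordant closures, by (M1). So by Proposition \ref{prop:moves}, cobordism classes of links are the same as conjugacy classes of loops in the groupoid.

For each $\n$, fix a complex $H_{\n}$ of that graded dimension with zero differential. Any complex whose cohomology has graded dimension $\n$ is joined to $H_{\n}$ by a tangle: realize the isomorphism \eqref{eq:split} by Proposition \ref{prop:iso}, and remove the summands $K_{m_i}$ by right cusps. Distinct $H_{\n}$ are not joined, since $\phi_T$ is always a graded isomorphism. Hence the classes of links with given $\n$ are the conjugacy classes of the group $G(H_{\n})$. Now apply Theorem \ref{thm:main}.
\end{proof}

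\section{The ungraded unknots}\label{sec:ungraded}

Finally we treat the case $(n,\rho)=(0,1)$. It is conjectured in \cite[Remark 6.2]{PR} that the $U_b$ are pairwise non-cobordant; over $\F_2$ this is the MCF form of \cite[Conjecture 1.3]{PR2}. The obstruction to finishing the row reduction above is a determinant. It is similar in spirit to Reidemeister torsion, which was applied to Legendrians in a different way in \cite{AGI}.

\begin{theorem}\label{thm:ungraded}
If $\rho=1$, there is an isomorphism $G(0)\cong(\F,+)\times\Theta$ taking $U_b$ to $(b,0)$. Closure identifies this group with the set of cobordism classes in $J^1S^1$ having $\n=0$.
\end{theorem}

\begin{proof}
Let $R=\F[\epsilon]/(\epsilon^2)$ act on complexes with $\epsilon$ acting as $d$. By \eqref{eq:split}, an acyclic complex $C$ is a free $R$-module, and $K=Ru$. Let $\det C$ be its top exterior power over $R$. Each letter $X:C\to C'$ gives an isomorphism $\det C\to\det C'$: use $\omega\mapsto u\wedge\omega$ for a left cusp, the inverse of this for a right cusp, and $\det f_X$ otherwise.

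The two sides of each move give the same isomorphism up to a factor in $\F^*$. For (M1)--(M3) and (M5) they agree, apart from a sign when two cusps are exchanged. In (M4) they differ by a scalar in $\F^*$ acting on $K$. For (M7) they agree by the block triangular form found in the proof of Lemma \ref{lem:sides}. In (M6) the map is $y\mapsto y+\lambda(y)S_p$, where
\[
\lambda(y)=c\,\bigl(S_q^*(dy)+\epsilon\,S_q^*(y)\bigr)
\]
is $R$-linear. Its determinant is $1+\lambda(S_p)$, which equals $1$ because $p<q$.

We obtain a homomorphism $G(0)\to R^*/\F^*=\{1+b\epsilon\}\cong(\F,+)$. It sends $Z$ to $0$, and it sends $U_b$ to $b$ because $h_{1,2}(b)$ maps $u$ to $(1+b\epsilon)u$. By Proposition \ref{prop:kernel}, every element of $G(0)$ is some $U_b$ or $ZU_b$. So this homomorphism and $\eta$ together give the isomorphism. As $G(0)$ is abelian, the last assertion follows from the proof of Theorem \ref{thm:S1}.
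\end{proof}

\end{document}
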